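# A Short Proof of the Classification of Asymptotic Estimates for Strongly Connected VASS MDPs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A VASS MDP is a finite Markov decision process whose transitions update $d$ integer counters. It stops when a counter becomes negative. A theorem of Ajdarów classifies the termination, counter and transition complexities of a strongly connected VASS MDP with transition set $T$. Each of them either has a tight asymptotic estimate $n^k$ with an integer $k\le 2^d\cdot 3^{|T|}$, or has the lower asymptotic estimate $2^{\sqrt n}$. Both the case and the exponent can be found in polynomial time. We give a short, self-contained proof of the whole theorem. The upper estimates follow from the first two moments of a potential function. The lower estimates, polynomial and exponential, follow from one strategy run with two choices of parameters.

## 1 Introduction

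A vector addition system with states (VASS) is a finite graph whose edges add integer vectors to a tuple of counters. Such systems serve as abstractions in the resource analysis of programs [10], where one asks how time and space grow with the initial counter value $n$. Allowing some states to choose their transition at random gives VASS MDPs, the corresponding abstraction of probabilistic programs.

For non-probabilistic VASS, this analysis builds on the linear programming method of Kosaraju and Sullivan [6]. Brázdil et al. [5] determined the degree of growth for a subclass, and Leroux [7] separated polynomial from exponential growth. Zuleger [11] computed the exact degree for all strongly connected VASS. For VASS MDPs, linear growth was separated from quadratic growth in [4] and [3], and the latter paper introduced asymptotic estimates.

The classification proved here is due to Ajdarów [1]. The argument there views a computation as an interleaving of Markov chains and distributes the counters among many virtual bins. It cancels random fluctuations by reset procedures, which recursively simulate further strategies. The exponential case is approached separately, through iteration schemes. The later paper [2] establishes a dichotomy with the exponential case even without strong connectivity, but its main theorems give upper estimates rather than the exact exponent.

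**Our Contribution:** We prove the main theorem of [1] in full (Section 3), using only linear programming and elementary facts about martingales and finite Markov chains. There are three simplifications.

- The upper estimates caused by random fluctuations are obtained by squaring a potential, as in the classical analysis of gambler's ruin.
- Fluctuations are cancelled by slightly changing the probabilities in walks that the strategy performs anyway. The change is given by one linear formula, and one concentration bound controls the entire computation. No decomposition into Markov chains, bins or reset procedures are needed.
- The nesting depth of the strategy grows with time. This pumps the counters, and letting the depth reach almost $\sqrt n$ gives the exponential case.

Several ideas are inherited. The stage-by-stage algorithm, the state-dependent counter weights, the skipping of stages and the nesting of cycles come from [11]. The drift constraints for MDPs come from [3, 4]. From [1] we take the scales at which fluctuations must be undone, their decomposition according to counter size (Lemma 6(b) is a form of it), and the count that gives $2^d\cdot3^{|T|}$. No result of these papers is used without proof.

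## 2 Preliminaries

We write $\mathbb N$ for the positive integers, $\vec n$ for the vector with all entries $n$, and $\|\cdot\|$ for the maximum norm. Constants in $O(\cdot)$ and $\Omega(\cdot)$ depend only on the VASS MDP.

### 2.1 VASS Markov Decision Processes

**Definition 1.** A *$d$-dimensional VASS MDP* is a tuple $\mathcal A=(Q,(Q_n,Q_p),T,P)$. The finite set $Q$ is partitioned into nondeterministic states $Q_n$ and probabilistic states $Q_p$. The finite set $T\subseteq Q\times\mathbb Z^d\times Q$ of transitions contains at least one transition leaving each state. For each $p\in Q_p$, the function $P$ gives a positive rational probability distribution on the transitions leaving $p$.

Let $\mathit{Out}(p)$ and $\mathit{In}(p)$ be the sets of transitions leaving and entering $p$, and let $\mathbf u_t$ be the update vector of $t$. Numbers are encoded in binary. We call $\mathcal A$ *strongly connected* if the graph $(Q,T)$ is.

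A *configuration* $p\mathbf v$ consists of a state and a vector $\mathbf v\in\mathbb Z^d$. It is *terminal* if some entry of $\mathbf v$ is negative. A transition $(p,\mathbf u,q)$ leads from $p\mathbf v$ to $q(\mathbf v+\mathbf u)$. A *strategy* $\sigma$ chooses the transitions at nondeterministic states, possibly at random and depending on the history. Together with an initial configuration it defines a measure $\mathbb P^\sigma_{p\mathbf v}$ on infinite computations.

An *action* is either a set $\mathit{Out}(p)$ with $p\in Q_p$, or a singleton $\{t\}$ with $t$ leaving a nondeterministic state. In the second case we put $P(t)=1$. Thus each step selects an action and draws a transition from it according to $P$.

For $\gamma\in\mathbb R^T$ and $S\subseteq T$, put $\gamma(S)=\sum_{t\in S}\gamma(t)$, and let $\gamma|_S$ agree with $\gamma$ on $S$ and vanish elsewhere. We say that $\gamma$ is *in $S$* if $\gamma=\gamma|_S$. Its *effect* on a counter $c$ is
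$$\Delta_c(\gamma)=\sum_t\gamma(t)\,\mathbf u_t(c).$$

A *circulation* is a vector $\gamma$ with $\gamma(\mathit{In}(p))=\gamma(\mathit{Out}(p))$ for all $p$. A *flow* is a circulation with $\gamma(t)=P(t)\gamma(a)$ for every action $a$ and every $t\in a$. Both may have negative entries.

The *blocks* of $S\subseteq T$ are the nonempty edge sets of the connected components of $(Q,S)$, with directions ignored. Restricting a circulation or a flow in $S$ to a block of $S$ gives a circulation or a flow, respectively.

### 2.2 Asymptotic Estimates

For a computation $p_0\mathbf v_0,p_1\mathbf v_1,\dots$, the *termination complexity* $\mathcal L$ is the index of the first terminal configuration, or $\infty$ if there is none. The *counter complexity* is $\mathcal C[c]=\sup_{i<\mathcal L}\mathbf v_i(c)$. The *transition complexity* $\mathcal T[t]$ is the number of uses of $t$ in the first $\mathcal L$ steps.

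**Definition 2** ([1], after [3])**.** Let $\mathcal F$ be one of these complexities.

- A function $f$ is a *lower asymptotic estimate* of $\mathcal F$ if for every $\varepsilon>0$ some $p$ and $\sigma$ satisfy $\mathbb P^\sigma_{p\vec n}[\mathcal F\ge f(n^{1-\varepsilon})]\to1$ as $n\to\infty$.
- It is an *upper asymptotic estimate* if $\mathbb P^\sigma_{p\vec n}[\mathcal F\ge f(n^{1+\varepsilon})]\to0$ for all $\varepsilon>0$, $p$ and $\sigma$.
- It is a *tight asymptotic estimate* if it is both.

## 3 Strongly Connected VASS MDPs

**Theorem 3** (Ajdarów [1])**.** *Let $\mathcal A$ be a strongly connected $d$-dimensional VASS MDP, and let $\mathcal F$ be $\mathcal C[c]$, $\mathcal T[t]$ or $\mathcal L$. Then one of the following holds:*

- *$n^k$ is a tight asymptotic estimate of $\mathcal F$ for some $k\in\mathbb N$ with $k\le2^d\cdot3^{|T|}$;*
- *$2^{\sqrt n}$ is a lower asymptotic estimate of $\mathcal F$.*

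*The case that holds, and $k$ in the first case, can be computed in time polynomial in the size of $\mathcal A$.*

We fix such an $\mathcal A$. Section 3.1 explains the idea, Section 3.2 introduces two constraint systems, and Section 3.3 derives the theorem from four lemmas.

### 3.1 Informal Description

We label each counter and action with its exponent, in increasing order. There are two reasons to assign the label $k$.

The first is *drift*. If a non-negative potential receives only about $n^k$ in total, then it cannot grow much beyond $n^k$. An action that lowers it on average can be used only about $n^k$ times.

The second is *variance*. Suppose a potential is confined to a range of size $n^l$ and can be steered by only $n^{k-l}$ in total. An action that changes it randomly without bias drives it across this range every $n^{2l}$ uses. Each return costs $n^l$ of steering, so the action can be used only about $n^k$ times.

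When neither reason applies, linear duality provides flows that sustain the counters on average, and signed flows that undo random errors. We execute the former in nested closed walks, where level $j$ is run about $n^j$ times. A stretch of $n^{2l}$ walks at level $h$ accumulates an error of about $n^l$. During the next such stretch there are about $n^l$ walks at level $h-l$. We spread the correction evenly over these walks, so each of them changes only slightly.

### 3.2 Constraint Systems (D) and (V)

A *labelling* assigns a value $\kappa(c)\in\mathbb N\cup\{\infty\}$ to each counter and a value $\tau(a)\in\mathbb N\cup\{\infty\}$ to each action. Put $\tau(t)=\tau(a)$ for $t\in a$, and let
$$T_j=\{t:\tau(t)\ge j\},\qquad \Lambda=\{\kappa(c):\kappa(c)<\infty\}.$$
A *$j$-block* is a block of $T_j$. For $j\le1$, including $j=-\infty$, the only $j$-block is $T$. Every $(j+1)$-block lies in a $j$-block.

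A *$k$-potential* is a function
$$\Phi(p\mathbf v)=z(p)+\sum_c y_p(c)\,\mathbf v(c)$$
with real coefficients, such that $y_p(c)=y_q(c)$ whenever a transition $t=(p,\mathbf u,q)$ satisfies $\tau(t)+\kappa(c)>k$. We call the numbers $y_p(c)$ *weights*. If $\kappa(c)\ge k$, the weight of $c$ is the same in all states.

A transition $t=(p,\mathbf u,q)\in T_{k+1}$ preserves all weights, so it changes $\Phi$ by the constant
$$\partial\Phi(t)=z(q)-z(p)+\sum_c y_p(c)\,\mathbf u(c).$$
The *drift* of an action $a\subseteq T_{k+1}$ is $\sum_{t\in a}P(t)\,\partial\Phi(t)$.

> **System $(\mathrm D_k)$, for $k\in\mathbb N$.** Find a $k$-potential with non-negative weights such that every action in $T_{k+1}$ has drift at most $0$.
>
> A solution *bounds* an action labelled $\infty$ if its drift is negative. It *bounds* a counter labelled $\infty$ if its weight is positive.

> **System $(\mathrm V_{k,l})$, for $l\in\Lambda$ and $2l\le k$.** Find a $(k-l)$-potential such that every counter with $\kappa(c)>l$ has weight $0$ in all states, and every action in $T_{k-l+1}$ has drift $0$.
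>
> A solution *bounds* an action $a$ labelled $\infty$ if $\partial\Phi(t)\ne0$ for some $t\in a$.

Both systems are homogeneous and linear in $(y,z)$. Hence linear programming decides in polynomial time whether some solution bounds a given action or counter.

### 3.3 Formal Description

The algorithm starts with all labels equal to $\infty$ and runs through stages $k=1,2,\dots$.

> **Stage $k$.** While some action or counter is bounded by a solution of $(\mathrm D_k)$ or of some $(\mathrm V_{k,l})$ for the current labelling, change its label from $\infty$ to $k$.

For example, take the fair $\pm1$ walk on one counter. The potential $\Phi(p\mathbf v)=\mathbf v(c)$ gives the counter the label $1$ through $(\mathrm D_1)$. It then gives the action the label $2$ through $(\mathrm V_{2,1})$.

Each label changes at most once, so there is a *final labelling*.

**Lemma 4.** *The final labelling is computable in polynomial time, and its finite labels are at most $2^d\cdot3^{|T|}$.*

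*Proof.* Consider the solution $\Phi$ that causes the first change in a stage $k\ge2$. Stage $k-1$ stopped on the same labelling, so $\Phi$ does not solve the corresponding system of that stage.

Suppose $\Phi$ solves $(\mathrm D_k)$. Since $T_k=T_{k+1}$ at this moment, $\Phi$ cannot be a $(k-1)$-potential. So for some $t$ and $c$,
$$k=\tau(t)+\kappa(c).\tag{1}$$
Suppose $\Phi$ solves $(\mathrm V_{k,l})$. Then $2l>k-1$, or $T_{k-l}\neq T_{k-l+1}$, or $\Phi$ is not a $(k-l-1)$-potential. So for some $t$ and $c$,
$$k\in\{2l,\ \ l+\tau(t),\ \ l+\tau(t)+\kappa(c)\}.\tag{2}$$

After stage $1$ we may therefore always jump to the next number of the form (1) or (2), and stop when there is none. Finite labels never change, so only polynomially many stages are run.

Stage $1$ assigns only the label $1$. A later stage whose first change concerns a counter at most doubles the largest finite label, by (1). A stage whose first change concerns an action at most triples it. There are $d$ counters and at most $|T|$ actions, which gives the bound. In particular, all labels have polynomially many bits. ∎

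The remaining lemmas refer to the final labelling. The *label* of $\mathcal C[c]$ is $\kappa(c)$, and that of $\mathcal T[t]$ is $\tau(t)$.

**Lemma 5.** *If $\mathcal F\in\{\mathcal C[c],\mathcal T[t]\}$ has a finite label $k$, then for every function $b(n)\to\infty$,*
$$\sup_{p,\sigma}\ \mathbb P^\sigma_{p\vec n}[\mathcal F\ge b(n)\,n^k]\to0 .$$

The proof is in Appendix A. It computes the expected change of $\Phi$ for (D) and of $\Phi^2$ for (V).

**Lemma 6.**

**(a)** *For each $j\in\mathbb N$ there is a flow $x_j\ge0$ with support exactly $T_j$ and with $x_j(T)\le\frac12$. For $j\ge2$ and every counter $c$ it satisfies:*

- *(a1) $\Delta_c(x_j|_A)\ge0$ for every $(j-\kappa(c))$-block $A$;*
- *(a2) $\Delta_c(x_j)>0$ if $j\le\kappa(c)$.*

**(b)** *For each $l\in\Lambda$ and integer $h>2l$ there is a linear map $\psi_{h,l}$ from circulations in $T_h$ to flows in $T_{h-l}$. For every circulation $\gamma$ in $T_h$ and every counter $c$, these maps satisfy:*

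- *(b1) $\psi_{h,l}(\gamma|_A)=(\psi_{h,l}\gamma)|_A$ for every $(h-2l)$-block $A$;*
- *(b2) if $\kappa(c)<l$, then $\Delta_c((\psi_{h,l}\gamma)|_A)=0$ for every $(h-l-\kappa(c))$-block $A$;*
- *(b3) if $2\kappa(c)<h$, then $\Delta_c(\gamma)=\sum_{l\in\Lambda,\ l\le\kappa(c)}\Delta_c(\psi_{h,l}\gamma)$.*

*Only finitely many distinct flows $x_j$ and maps $\psi_{h,l}$ are needed.*

The proof is in Appendix B. It dualizes the condition under which a stage stops. These flows and maps are all that is needed for the lower estimates.

**Lemma 7.** *There are a state $p$ and two strategies such that, from $p\vec n$ and with probability tending to $1$:*

- *under the first, every $\mathcal C[c]$ and $\mathcal T[t]$ with a finite label $k$ is $\Omega(n^k/\log^{4k}n)$;*
- *under the second, every $\mathcal C[c]$ and $\mathcal T[t]$ labelled $\infty$ is at least $2^{\Omega(\sqrt n/\log^2n)}$.*

The proof is in Appendix C. The two strategies differ only in their parameters.

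*Proof of Theorem 3.* By Lemmas 5 and 7, a finite label $k$ gives the tight estimate $n^k$. The label $\infty$ gives the lower estimate $2^{\sqrt n}$ by Lemma 7, since $n^{(1-\varepsilon)/2}=o(\sqrt n/\log^2n)$. As $\mathcal L=\sum_t\mathcal T[t]$, the same conclusions hold for $\mathcal L$ with the label $\max_t\tau(t)$. Lemma 4 gives the bound on $k$ and the running time. ∎

## 4 Conclusions

Drift and variance of a potential are the only obstructions to growth in a strongly connected VASS MDP, and one strategy with linear feedback matches them. The proof also shows that the factors $n^{\pm\varepsilon}$ in the polynomial case can be replaced by polylogarithmic ones. It does not determine whether $2^{\sqrt n}$ is the best general lower estimate in the other case.

## A Proof of Lemma 5

We use induction on the order in which finite labels are assigned. Let $\Phi$ be the solution responsible for the label $k$ in question. In this appendix, $\tau$ and $\kappa$ denote the labelling just before that assignment. All estimates are uniform in $p$ and $\sigma$.

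Put $\beta=b(n)^{1/4}$. Let $\rho$ be the first time at which one of the following happens:

- the configuration is terminal;
- a counter $c$ with a finite label exceeds $\beta n^{\kappa(c)}$;
- a transition $t$ with a finite label has been used more than $\beta n^{\tau(t)}$ times.

By induction, $\mathbb P[\rho<\mathcal L]\to0$. It therefore suffices to bound the computation before $\rho$.

Let $\Phi_i$ be the value of $\Phi$ at time $i$, and let $D_i=\Phi_{i+1}-\Phi_i$. The function $\Phi$ is an $h$-potential, where $h=k$ for $(\mathrm D_k)$ and $h=k-l$ for $(\mathrm V_{k,l})$. Call a step *slow* if its action has label at most $h$. For any other step, the mean of $D_i$ given the history and the action is the drift of that action.

A slow transition $t$ changes only the weights of counters with $\kappa(c)\le h-\tau(t)$. Before $\rho$, it therefore changes $\Phi$ by $O(\beta n^{h-\tau(t)})$, and it is used $O(\beta n^{\tau(t)})$ times. Hence
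$$\sum_{i<\rho,\ i\text{ slow}}|D_i|=O(\beta^2n^h).\tag{3}$$

Let $\theta\le\rho$ be a bounded stopping time. If $\Phi$ bounds an action $a$, let $U_\theta$ be the number of uses of $a$ before $\theta$.

**System $(\mathrm D_k)$.** The weights are non-negative and all counters are at least $-O(1)$ at time $\theta$, so $\Phi_\theta\ge-O(1)$. Since $\Phi_0=O(n)$ and all drifts are non-positive, (3) gives $\mathbb E\Phi_\theta\le O(\beta^2n^k)$.

Suppose $\Phi$ bounds a counter $c$. Let $\theta$ be the minimum of $\rho$, an integer $m$, and the first time $c$ reaches $\beta^4n^k$. If $c$ has reached this value at time $\theta$, then $\Phi_\theta=\Omega(\beta^4n^k)$. By Markov's inequality this has probability $O(\beta^{-2})$. Letting $m\to\infty$ proves the claim for $c$.

Suppose $\Phi$ bounds an action with drift $-\eta<0$. Then the same computation gives $\mathbb E\Phi_\theta\le O(\beta^2n^k)-\eta\,\mathbb EU_\theta$. Hence $\mathbb EU_\theta=O(\beta^2n^k)$.

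**System $(\mathrm V_{k,l})$.** Only counters with label at most $l$ have nonzero weights, so $|\Phi_i|=O(\beta n^l)$ for $i\le\rho$. We have
$$\sum_{i<\theta}D_i^2=\Phi_\theta^2-\Phi_0^2-2\sum_{i<\theta}\Phi_iD_i .$$
In the last sum, the steps that are not slow contribute $0$ in expectation. The slow steps contribute $O(\beta n^l\cdot\beta^2n^{k-l})$ by (3). Since $2l\le k$, the right side has expectation $O(\beta^3n^k)$.

The left side has expectation at least $\eta\,\mathbb EU_\theta$, where $\eta=\sum_{t\in a}P(t)\,\partial\Phi(t)^2>0$. Hence $\mathbb EU_\theta=O(\beta^3n^k)$.

For an action bounded by either system, take $\theta=\min(\rho,m)$ and let $m\to\infty$. This gives $\mathbb EU_\rho=O(\beta^3n^k)$, and so $\mathbb P[U_\rho\ge\beta^4n^k]=O(1/\beta)\to0$. ∎

## B Proof of Lemma 6

We use Farkas' lemma [9, Chapter 7] in the following form. Let $g$, $g_i$ and $e_r$ be finitely many linear forms on $\mathbb R^m$. Suppose that $g\le0$ on the cone
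$$\{x\ge0:\ g_i(x)\ge0\text{ for all }i,\ e_r(x)=0\text{ for all }r\}.$$
Then there are $y_i\ge0$ and real $z_r$ such that no coefficient of $g+\sum y_ig_i+\sum z_re_r$ is positive.

The labelling at the end of stage $k$ is the final labelling with all labels above $k$ replaced by $\infty$. This replacement does not affect the systems of stage $k$. Since the stage stopped, the final labelling has two properties.

- **(S1)** No solution of $(\mathrm D_k)$ has negative drift on an action in $T_{k+1}$, or positive weight on a counter with $\kappa(c)>k$.
- **(S2)** Every solution of $(\mathrm V_{k,l})$ has $\partial\Phi=0$ on $T_{k+1}$.

Let $j\ge2$. Take numbers $z(p)$ for the states, and a number $y(c,A)$ for each counter $c$ and each $(j-\kappa(c))$-block $A$. Put $y_p(c)=y(c,A)$ if $p$ is a state of $A$, and $y_p(c)=0$ if $p$ lies in no such block. This defines a $(j-1)$-potential $\Phi$. Every vector $\gamma$ in $T_j$ satisfies
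$$\sum_t\gamma(t)\,\partial\Phi(t)=\sum_{c,A}y(c,A)\,\Delta_c(\gamma|_A)+\sum_pz(p)\big(\gamma(\mathit{In}(p))-\gamma(\mathit{Out}(p))\big).\tag{4}$$

We describe a flow $x$ in $T_j$ by the variables $x(a)$ for actions $a\subseteq T_j$, with $x(t)=P(t)x(a)$ for $t\in a$. In these variables, the coefficient of $x(a)$ in (4) is the drift of $a$.

**Part (a).** For $j=1$, take the stationary transition frequencies under the strategy that always chooses uniformly at random, multiplied by $\frac12$.

For $j\ge2$, consider the cone of non-negative flows in $T_j$ that satisfy (a1). Let $g$ be either the form $x(a)$ for an action $a\subseteq T_j$, or the form $\Delta_c(x)$ for a counter with $\kappa(c)\ge j$. Suppose that $g\le0$ on the cone. Farkas' lemma gives $y\ge0$ and $z$ such that $g$ plus the form (4) has no positive coefficient.

- If $g=x(a)$, then $\Phi$ solves $(\mathrm D_{j-1})$ and $a$ has drift at most $-1$.
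- If $g=\Delta_c(x)$, add $1$ to $y(c,T)$. This gives a solution of $(\mathrm D_{j-1})$ in which $c$ has positive weight.

Both cases contradict (S1). Hence each such $g$ is positive at some point of the cone. All these forms are non-negative on the cone, so a suitably scaled sum of these points serves as $x_j$.

**Part (b).** Put $j=h-l\ge2$. For a vector $\gamma$ in $T_j$, let $M\gamma$ be the list of the numbers $\Delta_c(\gamma|_A)$, where $\kappa(c)\le l$ and $A$ is a $(j-\kappa(c))$-block. We claim that for every circulation $\gamma$ in $T_h$ there is a flow $f$ in $T_j$ with $Mf=M\gamma$.

Let $y$ be orthogonal to $Mf$ for all flows $f$ in $T_j$. In the variables $x(a)$, the form $y\cdot Mx$ vanishes wherever the circulation equations hold. It is therefore a linear combination of these equations. So, extending $y$ by zeros, we can choose $z$ such that all actions in $T_j$ have drift $0$.

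The resulting potential solves $(\mathrm V_{h-1,l})$. By (S2), $\partial\Phi=0$ on $T_h$, and (4) gives $y\cdot M\gamma=0$. As this holds for every such $y$, the claim follows.

If $\gamma$ is in a single $(h-2l)$-block $A_0$, we may replace $f$ by $f|_{A_0}$. Indeed, $j-\kappa(c)\ge h-2l$, so each block occurring in $M$ lies inside $A_0$ or is disjoint from it. For each $A_0$, choose such flows for a basis of the circulations in $T_h\cap A_0$, and extend linearly. We obtain a linear map $\varphi_{h,l}$ that commutes with restriction to $(h-2l)$-blocks and satisfies
$$\Delta_c\big((\gamma-\varphi_{h,l}\gamma)|_A\big)=0\quad\text{whenever }\kappa(c)\le l\text{ and }A\text{ is an }(h-l-\kappa(c))\text{-block}.\tag{5}$$

Let $l'$ be the predecessor of $l$ in $\Lambda$, and put $\psi_{h,l}=\varphi_{h,l}-\varphi_{h,l'}$. The second term is omitted if $l=\min\Lambda$. The values of $\psi_{h,l}$ are flows in $T_{h-l}$.

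Each block occurring for $l'$ lies in a corresponding block for $l$. This gives (b1). It also gives (b2), by subtracting (5) for $l$ from (5) for $l'$. The sum in (b3) telescopes to $\Delta_c(\varphi_{h,\kappa(c)}\gamma)$, which equals $\Delta_c(\gamma)$ by (5).

Finally, the sets $T_j$ and $\{c:\kappa(c)\ge j\}$ are eventually constant, and $\Lambda$ is finite. So the same choices work for all sufficiently large $j$ and $h$. ∎

## C Proof of Lemma 7

The strategy has a depth $K$, a branching factor $N$ and a batch size $H$. Put $\omega=\lceil\log n\rceil$ and $R=\omega N$. We use two settings, the first only if some label is finite.

| setting | $K$ | $N$ | $H$ |
|---|---|---|---|
| polynomial | $1+$ the largest finite label | $\lfloor n/\omega^4\rfloor$ | $\omega^2$ |
| exponential | $\lfloor\sqrt n/\omega^2\rfloor$ | $2$ | $\lceil\sqrt n\rceil$ |

Throughout, $n$ is sufficiently large. In both settings,
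$$KRH=o(n)\qquad\text{and}\qquad\log(KRN^K)=o(H).\tag{6}$$

We let the strategy use private random coins. This is harmless: for each $n$, by averaging, the coins can be fixed without lowering the probability of success. The value of $n$ can be read from the initial configuration.

### C.1 Description of the Strategy

**Trials.** Let $B$ be a $j$-block, and fix a state $r_B$ of it. The block is strongly connected, because it is connected and carries the positive circulation $x_j|_B$. A *plan* for $B$ at level $j$ is a flow $f$ with
$$\tfrac12x_j|_B\le f\le2x_j|_B .$$

A plan defines a Markov chain on the states of $B$, which takes $t\in\mathit{Out}(p)$ with probability $f(t)/f(\mathit{Out}(p))$. Since $f$ is a flow, this agrees with $P$ at probabilistic states, and $\mu(p)=f(\mathit{Out}(p))$ is an invariant measure. An *excursion* runs this chain from $r_B$ until its first return. A *trial* performs an excursion with probability $\mu(r_B)\le1$, and otherwise does nothing.

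In a finite irreducible chain with invariant measure $\mu$, an excursion from $r$ takes on average $\mu(p)/\mu(r)$ steps from the state $p$ [8, Section 1.7]. Thus **a trial uses each transition $t$ exactly $f(t)$ times in expectation.** All transition probabilities in $B$ are bounded below by a positive constant. So the length of a trial has an exponential tail, uniformly over levels and plans.

**Tours.** There is a *tour* $(B,j,s)$ for each level $1\le j\le K$, each $j$-block $B$ and each index $0\le s<KRN^{j-1}$. Its *children* are the tours $(B',j+1,s')$ with $B'\subseteq B$ and $\lfloor s'/N\rfloor=s$.

The $KR$ tours of level $1$ are called *rounds*. The strategy starts in $r_T$ and performs them in order. They are grouped into $K$ *phases* of $R$ rounds each. In phase $m\in\{1,\dots,K\}$, the tours of levels $j\le m$ are *active*. The deeper tours are *idle* and are performed without taking any step.

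An active tour $(B,j,s)$ chooses a plan $f$, as specified below, and performs $H$ trials with it. Suppose $j<K$ and $B'\subseteq B$ is a $(j+1)$-block. When the tour is at $r_{B'}$ for the first time, it pauses and performs its $N$ children on $B'$ in order. They end at $r_{B'}$, where the tour resumes. If the $H$ trials miss some $r_{B'}$, the tour makes extra excursions until all children have been performed.

The *count* of the tour is the vector of transition counts of its $H$ trials, excluding children and extra excursions. Its *error* is the count minus $Hf$. Both are zero for an idle tour. Let $X_j(s)$ and $\gamma_j(s)$ be the sums of the counts and of the errors, respectively, of the tours $(B,j,s)$ over all $j$-blocks $B$. Both are circulations in $T_j$.

**Plans.** For $l\in\Lambda$ and $2l<h\le K$, define
$$\Gamma_{h,l}(r)=\sum_{s':\ \lfloor s'/N^{2l}\rfloor=r}\gamma_h(s'),\qquad g_{h,l}(s)=N^{-l}\,\psi_{h,l}\,\Gamma_{h,l}\big(\lfloor s/N^l\rfloor-1\big),$$
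where $\Gamma_{h,l}(-1)=0$. An active tour $(B,j,s)$ uses
$$f=\Big(x_j-\frac1H\sum_l g_{j+l,l}(s)\Big)\Big|_B,\tag{7}$$
where $l$ ranges over the elements of $\Lambda$ with $l<j$ and $j+l\le K$. If (7) is not a plan, the tour uses $x_j|_B$ instead.

Formula (7) depends only on the past. To see this, let $(A,j-l,r)$ be the ancestor of the tour $l$ levels up, so that $r=\lfloor s/N^l\rfloor$. By (b1), $g_{j+l,l}(s)|_B$ depends only on $\Gamma_{j+l,l}(r-1)|_A$. This is zero if $r=0$. Otherwise it consists of errors made inside the finished tour $(A,j-l,r-1)$.

If the tours $(B,j,s)$ are idle, then so are all deeper tours in the same or earlier rounds. Hence $g_{j+l,l}(s)=0$ in that case.

### C.2 Concentration of the Errors

Let $\delta>0$ be a small constant. Let $\mathcal G$ be the event that
$$\Big\|\sum_{s\in I}\gamma_j(s)\Big\|\le\delta H\sqrt{|I|}\quad\text{for every level }j\text{ and every interval }I\text{ of indices}.\tag{8}$$

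We show that $\mathbb P[\mathcal G]\to1$. Each coordinate of the sum in (8) is a sum of at most $H|I|$ martingale differences $\xi$, one per trial. They have uniform exponential tails. Using $e^u\le1+u+u^2e^{|u|}$, we get constants $C,\lambda_0>0$ such that
$$\mathbb E[e^{\lambda\xi}\mid\text{history before the trial}]\le e^{C\lambda^2}\quad\text{for }|\lambda|\le\lambda_0 .$$

Put $\alpha=\min(\lambda_0,\delta/(2C))$ and take $\lambda=\pm\alpha/\sqrt{|I|}$. By Markov's inequality, the coordinate violates (8) with probability at most
$$2e^{-\alpha\delta H+C\alpha^2H}\le2e^{-\alpha\delta H/2}.$$
There are at most $|T|\,K\,(KRN^K)^2$ choices of coordinate, level and interval. By (6), $\mathbb P[\mathcal G]\to1$.

From now on we assume $\mathcal G$, and the argument is deterministic. By (8), $\|\Gamma_{h,l}(r)\|\le\delta HN^l$, so $\|g_{h,l}(s)\|=O(\delta H)$ with a constant independent of $\delta$. For small $\delta$, formula (7) is therefore always a plan. So, for active tours,
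$$X_j(s)=Hx_j-\sum_lg_{j+l,l}(s)+\gamma_j(s)=Hx_j+O(\delta H).\tag{9}$$

There are only finitely many distinct $x_j$. By (a2), we can thus fix $\delta$ and a constant $\eta>0$ such that, for active tours,
$$X_j(s)\ge\tfrac12Hx_j,\qquad\text{and}\qquad\Delta_c(X_j(s))\ge\eta H\ \text{ if }2\le j\le\kappa(c).\tag{10}$$
In particular, the trials of each active tour visit its whole block, so no extra excursions occur.

### C.3 Analysis of the Counters

Fix a moment in phase $m$ and a counter $c$. Put $i=\kappa(c)$ and $e=\min(i,m-1)$. We show that the current value of $c$ is at least
$$\tfrac n4+\tfrac\eta4\,\omega HN^e.\tag{11}$$
Each step is attributed to the level of the tour whose trial takes it.

**Levels $j\le i$.** Level $1$ changes $c$ by $O(KRH)=o(n)$.

For $2\le j\le\min(i,m)$, the finished rounds contribute non-negatively by (10), and the current round contributes at least $-O(HN^{j-1})$. These losses form a geometric series with sum $O(HN^e)$.

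If $e\ge2$, then level $e$ has gained at least $\eta H\cdot RN^{e-1}=\eta\omega HN^e$ during the finished phase $e$. If $e\le1$, then $\omega HN^e\le RH=o(n)$. In both cases, the initial value $n$ and the levels $j\le i$ together give at least
$$\tfrac n2+\tfrac\eta2\,\omega HN^e.\tag{12}$$

**Levels $j>i$.** These have taken steps only if $m>i$. So assume that $m>i$; then $i\in\Lambda$ and $e=i$. We claim that their total contribution is at least
$$-O\big((K+\sqrt{K\omega})\,HN^i\big).\tag{13}$$
In the polynomial setting $K=O(1)$, so this loss is $o(\omega HN^i)$. In the exponential setting $N^i=O(1)$, so the loss is $O(K\omega H)=o(n)$. Thus (12) and (13) imply (11).

To prove (13), we introduce one piece of notation. For vectors $Z(s)$ attached to level $j$, let $\langle Z\rangle$ be the sum of $Z(s)|_B$ over the tours $(B,j,s)$ that have begun. The vectors $g_{h,l}(s)$ are attached to level $h-l$. Put $W_h=\langle\gamma_h\rangle$, which is a circulation in $T_h$.

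At each level at most one tour is unfinished, so level $j$ contributes $\Delta_c\langle X_j\rangle+O(H)$. We expand $X_j$ by (9) and treat its terms in three steps.

*Step 1: the base flow and the corrections with $l>i$.* Fix $j>i$. Let $w=Hx_j-\sum_{l>i}g_{j+l,l}(s)$ for active tours, and $w=0$ for idle ones.

Consider a tour of level $j-i$ on a block $A$. Its descendants at level $j$ use $N^i$ indices $s$, and $w$ is the same for all of them. If the tour is finished, these terms contribute $N^i\Delta_c(w|_A)$, which is non-negative by (a1) and (b2). At most one tour of level $j-i$ is unfinished, and it contributes at least $-O(HN^i)$. Over all $j$, the loss is $O(KHN^i)$.

*Step 2: the corrections keep up with the errors.* We show that
$$\langle g_{h,l}\rangle=\psi_{h,l}W_h+O(HN^l).\tag{14}$$
Let $A$ be an $(h-2l)$-block, and suppose that exactly $r$ of its tours at level $h-2l$ are finished. Put
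$$S=\sum_{r'\le r-2}\Gamma_{h,l}(r')|_A .$$

By (b1), the descendants of these $r$ tours contribute exactly $\psi_{h,l}S$ to $\langle g_{h,l}\rangle|_A$. An unfinished tour on $A$ contributes $O(HN^l)$.

On the other hand, each coordinate of $W_h|_A-S$ is a sum of errors over an interval of at most $2N^{2l}$ indices. It is therefore $O(HN^l)$ by (8). Applying $\psi_{h,l}$ and summing over $A$ gives (14).

*Step 3: the errors and the corrections with $l\le i$.* Group the remaining terms by the level $h>i$ at which the error was made. By (14), the group for $h$ is
$$W_h-\sum_l\langle g_{h,l}\rangle=W_h-\sum_l\psi_{h,l}W_h+O(HN^i),$$
where $l$ ranges over the elements of $\Lambda$ with $l\le i$ and $h-l>i$.

If $h>2i$, then every $l\in\Lambda$ with $l\le i$ occurs. By (b3), the group has effect $O(HN^i)$ on $c$. There are at most $K$ such groups.

If $h\le2i$, then level $h$ has only $K\omega N^h\le K\omega N^{2i}$ indices. By (8), $\|W_h\|\le\delta\sqrt{K\omega}\,HN^i$, so the group has effect $O(\sqrt{K\omega}\,HN^i)$. There are at most $i=O(1)$ such groups.

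This proves (13), and hence (11).

**Conclusion.** On $\mathcal G$, inequality (11) shows that all $K$ phases are completed without termination. In the last phase, each counter $c$ has value $\Omega(N^{\min(\kappa(c),K-1)})$.

For a transition $t$, put $j=\min(\tau(t),K)$. In phase $j$, the $j$-block containing $t$ has $RN^{j-1}\ge N^j$ active tours of level $j$. Each of them uses $t$, by (10). Hence $\mathcal T[t]\ge N^{\min(\tau(t),K)}$.

In the polynomial setting, a finite label $k$ therefore gives $\Omega(N^k)=\Omega(n^k/\log^{4k}n)$. In the exponential setting, the label $\infty$ gives $\Omega(2^K)=2^{\Omega(\sqrt n/\log^2n)}$. ∎
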